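\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Infinitely many minimal counterexamples to the\\ Stanley--Gasharov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
The Stanley--Gasharov conjecture, disproved in 2026, asserted that the claw is the only minimal graph whose chromatic symmetric function is not Schur positive. The infinite families of counterexamples found since then all contain one of two fixed graphs with twelve vertices. This leaves open whether a longer finite list of forbidden induced subgraphs would correct the conjecture. We prove that no such list exists. For every $\ell\geq 4$ there is a minimal counterexample whose longest induced cycle has length $\ell$. We also construct, for all $k$ and $g$, a simple $k$-connected bipartite graph of girth at least $g$ whose line graph is not Schur positive.

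\noindent\textbf{AMS Classification 2020:} 05E05, 05C15, 05C75

\section{Introduction}

This paper is concerned with describing Schur positivity of graphs by forbidden induced subgraphs. We show that infinitely many are needed, already for line graphs of bipartite graphs.

We begin with some background. Stanley \cite{Sta95} defined the chromatic symmetric function of a graph $G$ as
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
summed over the proper colorings $\kappa\colon V(G)\to\{1,2,\ldots\}$. We call $G$ \emph{Schur positive} (respectively, \emph{$e$-positive}) if $X_G$ has nonnegative coefficients in the Schur (respectively, elementary) basis. We call $G$ \emph{nice} if the set of types of its partitions into stable sets is closed downwards in dominance order. Every $e$-positive graph is Schur positive, and every Schur positive graph is nice \cite[Proposition 1.5]{Sta98}.

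None of these properties passes to induced subgraphs, so each has a stronger hereditary version. For niceness this version is understood.

\begin{proposition}[{\cite[Proposition 1.6]{Sta98}}]\label{prop-nice}
All induced subgraphs of $G$ are nice if and only if $G$ is claw-free, that is, $G$ has no induced $K_{1,3}$.
\end{proposition}

Li, Li, Yang and Zhang \cite{LLYZ} proved the same characterization for their strongly nice property, which lies between niceness and Schur positivity. For $e$-positivity, Foley, Ho\`ang and Merkel \cite{FHM} conjectured that exactly two graphs must be forbidden: the claw and the net (a triangle with a pendant edge at each vertex).

Say that $G$ is \emph{strongly Schur positive} if all its induced subgraphs are Schur positive. A \emph{minimal obstruction} is a graph which is not Schur positive although all its proper induced subgraphs are. Thus $G$ is strongly Schur positive exactly when none of its induced subgraphs is a minimal obstruction. The claw is a minimal obstruction, and the following conjecture says that there is no other.

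\begin{conjecture}[Stanley and Gasharov {\cite[Conjecture 1.4]{Sta98}}]\label{conj-SG}
Every claw-free graph is Schur positive.
\end{conjecture}

Gasharov \cite{Ga96} proved this for claw-free incomparability graphs, which Hikita \cite{Hik} later showed to be $e$-positive. Bayer, Castellano and Celano \cite{BCC} proved that the coefficients of shape $(\lambda_1,\lambda_2,1,\ldots,1)$ are nonnegative for all claw-free graphs. The conjecture itself is false. Matherne and Morales \cite{MM} and, independently, Prajapati \cite{Pra} found two line graphs $G_1$ and $G_2$ with twelve vertices and a negative coefficient of $s_{(3,3,3,3)}$. Wang, Zhang and Zhao \cite{WZZ} then gave two infinite families of connected counterexamples. Every member of these families properly contains $G_1$ or $G_2$ as an induced subgraph, so none is a minimal obstruction.

Matherne and Morales \cite{MM} asked for a characterization of the Schur positive graphs. In the hereditary setting of Conjecture \ref{conj-SG}, the first question is whether there is an answer of the same kind as Proposition \ref{prop-nice}.

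\begin{problem}\label{prob}
Are the strongly Schur positive graphs characterized by finitely many forbidden induced subgraphs? Equivalently, is the number of minimal obstructions finite?
\end{problem}

We show that the answer is no. Section \ref{sec-2} collects the tools for computing Schur coefficients of line graphs, together with a positivity result for forests with multiple edges. In Section \ref{sec-3} we show that one cycle of any length $\ell\geq4$ can destroy this positivity, which settles Problem \ref{prob}. In Section \ref{sec-4} we prove that Conjecture \ref{conj-SG} fails even for line graphs of simple bipartite graphs of arbitrarily large girth and connectivity. Section \ref{sec-5} lists some remaining questions.

\section{Preliminaries}\label{sec-2}

This section has two parts. The first gives a sufficient condition for a line graph to be Schur positive. The second gives two ways to carry a Schur coefficient from one line graph to a larger one.

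\subsection{Line graphs of multigraphs}

A \emph{multigraph} is finite and may have parallel edges, but has no loops. Its \emph{underlying graph} is obtained by keeping one edge from each parallel class. A \emph{multiforest} is a multigraph whose underlying graph is a forest.

The \emph{line graph} $L(H)$ of a multigraph $H$ is the simple graph on $E(H)$ in which two distinct edges are adjacent if they have a common end. It is claw-free. Its induced subgraphs are the line graphs of the multigraphs obtained from $H$ by deleting edges. We write
\[
Y_H=X_{L(H)},
\]
so that $Y_H$ enumerates the proper edge colorings of $H$.

A \emph{hole} is an induced cycle of length at least $4$. For $t\geq4$, the graph $L(H)$ has a hole of length $t$ if and only if $H$ has a cycle of length $t$. Indeed, the edges of such a cycle form a hole. Conversely, given a hole, choose a common end for each pair of consecutive edges in it. These $t$ vertices are distinct, because no three edges of a hole share an end, and so they form a cycle of $H$.

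The proof of the next result adapts a method of Pawlowski \cite{Paw}, who obtained Schur positivity from products of Hermitian idempotents in the group algebra of the symmetric group. We give the details because we need parallel edges.

\begin{proposition}\label{prop-forest}
If $H$ is a multiforest, then $L(H)$ is strongly Schur positive.
\end{proposition}

\begin{proof}
Deleting edges from a multiforest leaves a multiforest, so it is enough to show that $Y_H$ is Schur positive. Put $E=E(H)$ and $n=|E|$, and let $E_v$ be the set of edges at a vertex $v$. Fix a bipartition $P\cup Q$ of $H$. The sets $E_v$ with $v\in P$ partition $E$. Let $\Sym_P$ be the group of permutations of $E$ preserving each of these sets, and put
\[
A_P=\sum_{\sigma\in\Sym_P}\sgn(\sigma)\,\sigma .
\]
Define $\Sym_Q$ and $A_Q$ in the same way. In a unitary representation of the symmetric group on $E$, each of $A_P$ and $A_Q$ acts as a positive multiple of an orthogonal projection. A product of two positive semidefinite operators has nonnegative trace. Hence $\chi^\lambda(A_PA_Q)\geq0$ for every irreducible character $\chi^\lambda$.

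The space $(\mathbb{C}^n)^{\otimes E}$ has an orthonormal basis indexed by the maps $\kappa\colon E\to\{1,\ldots,n\}$. A permutation $\sigma$ sends $\kappa$ to $\kappa\circ\sigma^{-1}$, and $x=\operatorname{diag}(x_1,\ldots,x_n)$ multiplies $\kappa$ by $x^\kappa=\prod_{e}x_{\kappa(e)}$. By Schur--Weyl duality,
\begin{equation}\label{eq-trace}
\sum_{\lambda\vdash n}\chi^\lambda(A_PA_Q)\,s_\lambda(x_1,\ldots,x_n)
=\tr(xA_PA_Q)=\sum_\kappa\langle A_Q\kappa,A_P\kappa\rangle\,x^\kappa .
\end{equation}

If $\kappa$ is not a proper edge coloring, then it is fixed by a transposition in $\Sym_P$ or in $\Sym_Q$. In this case $A_P\kappa=0$ or $A_Q\kappa=0$.

Suppose that $\kappa$ is proper. Then $\langle A_Q\kappa,A_P\kappa\rangle$ is the sum of $\sgn(\sigma)\sgn(\tau)$ over the pairs $(\sigma,\tau)\in\Sym_P\times\Sym_Q$ with $\sigma\kappa=\tau\kappa$. For such a pair, $\kappa'=\sigma\kappa=\tau\kappa$ has the same multiset of colors as $\kappa$ at every vertex. So for each color, its classes in $\kappa$ and in $\kappa'$ are matchings covering the same vertices. Their images in the underlying forest are equal, since their symmetric difference is a union of cycles.

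It follows that $\kappa'=\pi\kappa$ for a permutation $\pi$ preserving every parallel class, that is, for some $\pi\in\Sym_P\cap\Sym_Q$. Since $\kappa$ is proper, its stabilizers in $\Sym_P$ and $\Sym_Q$ are trivial, and so $\sigma=\pi=\tau$. Therefore $\langle A_Q\kappa,A_P\kappa\rangle=|\Sym_P\cap\Sym_Q|$.

The right side of \eqref{eq-trace} is thus $|\Sym_P\cap\Sym_Q|\,Y_H(x_1,\ldots,x_n)$. As $Y_H$ has degree $n$, all its Schur coefficients are nonnegative.
\end{proof}

\subsection{Schur coefficients of line graphs}

We write $[s_\lambda]f$ for the coefficient of $s_\lambda$ in $f$, and $a^d$ for $d$ parts equal to $a$. For $\gamma\in\mathbb{Z}^m$, let $N_H(\gamma)$ be the number of ordered partitions of $E(H)$ into possibly empty matchings of sizes $\gamma_1,\ldots,\gamma_m$. This is the coefficient of $x_1^{\gamma_1}\cdots x_m^{\gamma_m}$ in $Y_H$. If $\lambda$ has at most $m$ parts, then the Jacobi--Trudi identity and the duality of the complete and monomial bases \cite[Chapter 7]{EC2} give
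\begin{equation}\label{eq-JT}
[s_\lambda]Y_H=\sum_{\sigma\in\Sym_m}\sgn(\sigma)\,
N_H\bigl(\lambda_1-1+\sigma(1),\ldots,\lambda_m-m+\sigma(m)\bigr).
\end{equation}

Our first lemma removes the rows of $\lambda$ that are as long as possible. Li, Qiu, Yang and Zhang \cite[Lemma 4.2]{LQYZ} used a reduction of this kind for products of two chains.

\begin{lemma}\label{lem-rows}
Let $\nu$ be the largest size of a matching of $H$, and let $\mu$ be a partition with $\mu_1\leq\nu$ and $d\nu+|\mu|=|E(H)|$. Then
\[
[s_{(\nu^d,\mu)}]Y_H=\sum_{(M_1,\ldots,M_d)}[s_\mu]Y_{H-M_1-\cdots-M_d},
\]
summed over the sequences of $d$ pairwise disjoint matchings of size $\nu$.
\end{lemma}

\begin{proof}
Apply \eqref{eq-JT} to $\lambda=(\nu^d,\mu)$. In a nonzero term we have $\nu-i+\sigma(i)\leq\nu$ for all $i\leq d$, so $\sigma$ fixes $1,\ldots,d$. Now use
\[
N_H(\nu^d,\gamma)=\sum_{(M_1,\ldots,M_d)}N_{H-M_1-\cdots-M_d}(\gamma).
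\]
For each sequence $(M_1,\ldots,M_d)$, the remaining sum over $\sigma$ is \eqref{eq-JT} for the partition $\mu$.
\end{proof}

Our second lemma adds columns. Let $\overline{Y}_H=Y_H(x_1,x_2,x_3,x_4,0,0,\ldots)$ and $D=x_1x_2x_3x_4$. If $\lambda$ has at most four parts, then $[s_\lambda]Y_H=[s_\lambda]\overline{Y}_H$, and in four variables
\begin{equation}\label{eq-column}
D\,s_{(\lambda_1,\lambda_2,\lambda_3,\lambda_4)}=s_{(\lambda_1+1,\lambda_2+1,\lambda_3+1,\lambda_4+1)}.
\end{equation}
Wang, Zhang and Zhao \cite{WZZ} used this column identity when attaching a clique to a counterexample. We need an operation that does not leave the old graph in place.

Let $W$ be a $4$-regular bipartite multigraph with a distinguished edge $yz$, and let $uv$ be an edge of $H$. To \emph{insert $W$ into $uv$}, take the disjoint union of $H$ and $W$, delete the two edges $uv$ and $yz$, and add the edges $uy$ and $zv$. Let $c_W$ be the number of proper edge colorings of $W$ with colors $1,2,3,4$ in which $yz$ has color $1$. By K\"onig's theorem, a $d$-regular bipartite multigraph has a proper edge coloring with $d$ colors, so $c_W>0$.

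\begin{lemma}\label{lem-insert}
Suppose that $W$ has $w$ vertices on each side, and that $H'$ is obtained by inserting $W$ into an edge of $H$. Then $\overline{Y}_{H'}=c_WD^w\,\overline{Y}_H$. In particular, if $H$ has $4a$ edges, then
\[
[s_{((a+w)^4)}]Y_{H'}=c_W\,[s_{(a^4)}]Y_H .
\]
\end{lemma}

\begin{proof}
We use the standard counting argument for edge cuts. Take a proper edge coloring of $H'$ with four colors. Each vertex of $W$ has degree $4$ in $H'$, so it meets every color once. Count the edges of color $i$ in $W-yz$ from the side containing $y$. There are $w-1$ of them if $uy$ has color $i$, and $w$ otherwise. Counting from the other side gives the same statement for $zv$. Hence $uy$ and $zv$ have the same color, say $j$.

Giving color $j$ to $uv$ and to $yz$ yields proper edge colorings of $H$ and of $W$. Every pair of colorings that agree on these two edges arises exactly once. By the symmetry of the colors, each coloring of $H$ therefore comes from $c_W$ colorings of $H'$. In each of them, the edges that replace $uv$ have total weight $(D^w/x_j)\,x_j^2=D^wx_j$. This proves the first assertion, and the second follows from \eqref{eq-column}.
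\end{proof}

\section{There are infinitely many minimal obstructions}\label{sec-3}

For each $\ell\geq4$ we now build a multigraph $H_\ell$ whose underlying graph has a single cycle, of length $\ell$, and whose line graph is not Schur positive.

Let $H_4$ consist of the cycle with edges $pr,rq,qs,sp$, two parallel edges $pp_1$, two parallel edges $qq_1$, and the four edges $p_1p_2$, $q_1q_2$, $rr_1$, $ss_1$. Let $H_5$ be obtained from $H_4$ by replacing the edge $sp$ with $s_1p$. See Figure \ref{fig-H}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \sh/\last/\nm in {0/s/4,8/s1/5}{
\begin{scope}[xshift=\sh cm]
\coordinate (p) at (-1,0); \coordinate (q) at (1,0);
\coordinate (r) at (0,0.7); \coordinate (s) at (0,-0.7);
\coordinate (r1) at (0,1.6); \coordinate (s1) at (0,-1.6);
\coordinate (p1) at (-2,0); \coordinate (p2) at (-3,0);
\coordinate (q1) at (2,0); \coordinate (q2) at (3,0);
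\draw[thick] (p)--(r)--(q)--(s) (\last)--(p) (r)--(r1) (s)--(s1) (p1)--(p2) (q1)--(q2);
\draw[thick] (p) to[bend left=25] (p1) (p) to[bend right=25] (p1);
\draw[thick] (q) to[bend left=25] (q1) (q) to[bend right=25] (q1);
\foreach \v in {p,q,r,s,r1,s1,p1,p2,q1,q2}{\fill (\v) circle (2.2pt);}
\node[above=2pt] at (p) {$p$}; \node[above=2pt] at (q) {$q$};
\node[above=2pt] at (p1) {$p_1$}; \node[above=2pt] at (p2) {$p_2$};
\node[above=2pt] at (q1) {$q_1$}; \node[above=2pt] at (q2) {$q_2$};
\node[above right] at (r) {$r$}; \node[below right] at (s) {$s$};
\node[right] at (r1) {$r_1$}; \node[right] at (s1) {$s_1$};
\node at (-2.5,-1.3) {$H_{\nm}$};
\end{scope}}
\end{tikzpicture}
\caption{The multigraphs $H_4$ and $H_5$.}\label{fig-H}
\end{figure}

A double edge followed by a pendant edge contributes to the line graph exactly as a pendant triangle does. Thus $L(H_4)$ and $L(H_5)$ are the graphs $G_1$ and $G_2$ of \cite{MM,Pra}, and the two values below are due to those authors. We include a short proof by hand, so that nothing in this paper depends on a machine computation.

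\begin{lemma}[\cite{MM,Pra}]\label{lem-base}
We have $[s_{(3^4)}]Y_{H_4}=-64$ and $[s_{(3^4)}]Y_{H_5}=-40$.
\end{lemma}

\begin{proof}
Use four colors. Let $a,b,c$ be the colors of $pr,rq,qs$, and let $d$ be the color of $sp$ in $H_4$ or of $s_1p$ in $H_5$. The conditions on these colors are $d\neq a$, $a\neq b$ and $b\neq c$, together with $c\neq d$ in the case of $H_4$.

The two edges $pp_1$ receive the two colors other than $a$ and $d$, in either order. Then $p_1p_2$ has color $a$ or $d$. So the four edges at $p$ and the edge $p_1p_2$ contribute $2D(x_a+x_d)$. Likewise, the edges at $q$ and the edge $q_1q_2$ contribute $2D(x_b+x_c)$. Put $t_{ij}=\sum_{h\notin\{i,j\}}x_h$. The edges $rr_1$ and $ss_1$ contribute $t_{ab}$ and $t_{cd}$. In both cases we get
\begin{equation}\label{eq-base}
\overline{Y}_H=4D^2\sum_{(a,b,c,d)}f_{abcd},\qquad f_{abcd}=(x_a+x_d)(x_b+x_c)\,t_{ab}\,t_{cd}.
\end{equation}

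Let $\varphi$ be the linear functional on quartic forms in $x_1,\ldots,x_4$ that takes the values
\[
1,\quad -\tfrac14,\quad \tfrac16,\quad \tfrac16,\quad -\tfrac14
\]
on monomials of types $1111$, $211$, $22$, $31$, $4$, respectively. There are $1,12,6,12,4$ monomials of these types, and
\[
s_{(1^4)}=h_1^4-3h_2h_1^2+h_2^2+2h_3h_1-h_4.
\]
Hence $\varphi(f)=[s_{(1^4)}]f$ for every symmetric quartic form $f$. Moreover, $\varphi$ is invariant under permutations of the variables.

The table lists the quadruples up to a permutation of the colors. It gives the size of each orbit and the number of terms of each type in the expansion of $f_{abcd}$, counted with multiplicity. No term has type $4$.
\[
\begin{array}{c|c|l|cccc|c}
abcd&\text{size}&f_{abcd}&1111&211&22&31&\varphi\\ \hline
1234&24&(x_1+x_4)(x_2+x_3)(x_3+x_4)(x_1+x_2)&2&12&2&0&-2/3\\
1213&24&(x_1+x_3)(x_1+x_2)(x_3+x_4)(x_2+x_4)&2&12&2&0&-2/3\\
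2131&24&(x_1+x_2)(x_1+x_3)(x_3+x_4)(x_2+x_4)&2&12&2&0&-2/3\\
1212&12&(x_1+x_2)^2(x_3+x_4)^2&4&8&4&0&8/3\\
2311&24&(x_1+x_2)(x_1+x_3)(x_1+x_4)(x_2+x_3+x_4)&3&15&3&3&1/4
\end{array}
\]
The last row occurs only for $H_5$. By \eqref{eq-column} and \eqref{eq-base},
\[
[s_{(3^4)}]Y_{H_4}=4\left(-72\cdot\tfrac23+12\cdot\tfrac83\right)=-64,
\qquad
[s_{(3^4)}]Y_{H_5}=-64+4\cdot24\cdot\tfrac14=-40. \qedhere
\]
\end{proof}

Let $W_0$ consist of two vertices joined by four parallel edges. Inserting $W_0$ replaces an edge by a path of length three whose middle edge is tripled. For $\ell\geq4$, define $H_{\ell+2}$ by inserting $W_0$ into the edge of the cycle of $H_\ell$ that meets $p$ and differs from $pr$. The underlying graph of $H_\ell$ has exactly one cycle, and its length is $\ell$. With $j=\lfloor \ell/2\rfloor-2$, the multigraph $H_\ell$ has $12+4j\leq 2\ell+4$ edges.

We can now answer Problem \ref{prob}.

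\begin{theorem}\label{thm-minimal}
For every $\ell\geq4$ there is a claw-free minimal obstruction with at most $2\ell+4$ vertices which has a hole of length $\ell$ and no hole of any other length. Consequently, the strongly Schur positive graphs are not characterized by finitely many forbidden induced subgraphs.
\end{theorem}

\begin{proof}
For $W_0$ we have $w=1$ and $c_{W_0}=6$. Lemmas \ref{lem-insert} and \ref{lem-base} give
\begin{equation}\label{eq-Hl}
[s_{((3+j)^4)}]Y_{H_\ell}=
\begin{cases}
-64\cdot6^j,&\ell=4+2j,\\
-40\cdot6^j,&\ell=5+2j.
\end{cases}
\end{equation}
So $L(H_\ell)$ is not Schur positive. Among its induced subgraphs that are not Schur positive, let $O_\ell$ be one with the fewest vertices. Then $O_\ell$ is a claw-free minimal obstruction with at most $2\ell+4$ vertices.

We have $O_\ell=L(H)$, where $H$ is obtained from $H_\ell$ by deleting edges. By Proposition \ref{prop-forest}, $H$ is not a multiforest. Its underlying graph therefore contains the cycle of length $\ell$, and it has no other cycle. Hence $O_\ell$ has a hole of length $\ell$ and none of another length. In particular, the graphs $O_\ell$ are pairwise nonisomorphic.

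Finally, suppose that the strongly Schur positive graphs are exactly those with no induced subgraph in a family $\mathcal{F}$. Then $O_\ell$ contains a member of $\mathcal{F}$, while none of its proper induced subgraphs does. So $O_\ell\in\mathcal{F}$ for every $\ell$, and $\mathcal{F}$ is infinite.
\end{proof}

The same examples show that Proposition \ref{prop-forest} is sharp in the following sense.

\begin{corollary}\label{cor-sharp}
Let $F$ be a simple triangle-free graph. The following are equivalent.
\begin{enumerate}
\item[(i)] $L(H)$ is strongly Schur positive for every multigraph $H$ obtained from $F$ by attaching pendant paths and then replacing edges with sets of parallel edges.
\item[(ii)] $F$ is a forest.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{prop-forest} shows that (ii) implies (i). If $F$ is not a forest, it has a cycle of some length $\ell\geq4$. Attach a path of length two at every vertex of $F$ and triple every edge. The result contains $H_\ell$, so (i) fails by \eqref{eq-Hl}.
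\end{proof}

\section{Counterexamples of large girth and connectivity}\label{sec-4}

The multigraphs $H_\ell$ have parallel edges and cut vertices, and the families in \cite{WZZ} have bridges. One might hope that Conjecture \ref{conj-SG} becomes true once such features are excluded. Our second main result shows that it does not.

\begin{theorem}\label{thm-girth}
For all $k\geq2$ and $g\geq3$ there is a simple $k$-connected bipartite graph $H$, with girth at least $g$ and maximum degree at most $2k+4$, such that $L(H)$ is not Schur positive.
\end{theorem}

The proof has two steps. First we use Lemma \ref{lem-insert} to turn $H_4$ into a simple bipartite graph $B$ of large girth with a negative coefficient. Then we place $B$ between two highly connected regular graphs, in such a way that no perfect matching uses an edge of $B$. Lemma \ref{lem-rows} removes the two regular graphs and leaves the negative coefficient of $B$.

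Both steps need regular graphs of large girth, which we obtain from the usual Cayley graph construction.

\begin{lemma}\label{lem-regular}
For all $r\geq2$, $g\geq3$ and $t\geq1$ there is a simple $2r$-regular $r$-connected bipartite graph of girth at least $g$, one side of which contains $t$ vertices at pairwise distance at least $g$.
\end{lemma}

\begin{proof}
The free group $\Phi$ on $r$ generators is residually finite. It therefore has a normal subgroup $N$ of finite index that contains no nontrivial reduced word of length less than $4gt$. Intersecting $N$ with the subgroup of words of even length, we may assume that every word in $N$ has even length.

Consider the Cayley graph of $\Phi/N$ with respect to the generators and their inverses. It is simple, connected, $2r$-regular, bipartite and vertex-transitive, and its girth is at least $4gt$. A connected vertex-transitive graph of degree $d$ has vertex connectivity at least $2(d+1)/3$ \cite[Theorem 3.4.2]{GR}, so this graph is $r$-connected.

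Distances along a shortest cycle are distances in the graph. Hence the vertices in positions $2g,4g,\ldots,2gt$ on such a cycle lie on one side and are at pairwise distance at least $g$.
\end{proof}

\begin{proposition}\label{prop-B}
For every $g\geq3$ there are an integer $a\geq g$ and a simple bipartite graph $B$ with $4a$ edges, maximum degree $4$ and girth at least $g$, such that $[s_{(a^4)}]Y_B<0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-regular} with $r=2$, there is a simple $4$-regular bipartite graph $W$ of girth at least $g$. Let $w$ be the size of each of its sides, so that $2w\geq g$, and fix an edge $yz$. Form $B$ by inserting a separate copy of $W$ into each of the twelve edges of $H_4$. Put $a=3+12w$. Then $B$ is simple, has $4a$ edges and has maximum degree $4$. By Lemmas \ref{lem-insert} and \ref{lem-base},
\[
[s_{(a^4)}]Y_B=-64\,c_W^{12}<0 .
\]

The multigraph $H_4$ is bipartite. Inserting $W$ into an edge $uv$ preserves this property, since we can put $y$ on the side of $v$ and $z$ on the side of $u$. So $B$ is bipartite.

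A cycle of $B$ either lies in one copy of $W-yz$, or passes through some copy along a path from $y$ to $z$. Such a path forms a cycle of $W$ together with $yz$, so it has at least $g-1$ edges. In both cases the cycle of $B$ has length at least $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-girth}]
Increasing $g$ if necessary, assume that $g\geq k$. Let $B$ and $a$ be as in Proposition \ref{prop-B}, and let $P_1\cup P_2$ be a bipartition of $B$. Since $\overline{Y}_B\neq0$, the $4a$ edges of $B$ can be partitioned into four matchings. So $B$ has a matching of size $a\geq k$.

Let $R_1$ and $R_2$ be disjoint copies of the graph in Lemma \ref{lem-regular} for $r=k$ and $t=|V(B)|$. Write $S_i$ and $T_i$ for the sides of $R_i$, where $S_i$ contains the $t$ distant vertices. All four sides have the same size $n$. For $i=1,2$, identify the vertices of $P_i$ with distinct vertices among these $t$ vertices of $S_i$. Let
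\[
H=R_1\cup R_2\cup B .
\]
Every edge of $B$ joins $S_1$ to $S_2$. Thus $H$ is simple and bipartite, with sides $S_1\cup T_2$ and $T_1\cup S_2$, and its maximum degree is at most $2k+4$.

\emph{Connectivity.} After deleting fewer than $k$ vertices, what remains of each $R_i$ is connected. At least one of $k$ disjoint edges of $B$ also remains, and it joins the two parts. Hence $H$ is $k$-connected.

\emph{Girth.} A cycle contained in $B$, $R_1$ or $R_2$ has length at least $g$. Any other cycle uses edges of $B$ and edges of some $R_i$. It then contains a path in $R_i$ between two distinct vertices of $P_i$, and this path has length at least $g$.

\emph{The negative coefficient.} By K\"onig's theorem, the edges of $R_1\cup R_2$ can be partitioned into $2k$ perfect matchings of $H$. Let $C>0$ be the number of ordered partitions of this kind. The largest size of a matching of $H$ is $\nu=2n$, and $a\leq\nu$ because $B$ has a matching of size $a$.

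All neighbors of $T_1$ lie in $S_1$, and $|T_1|=|S_1|$. So every perfect matching of $H$ matches all of $S_1$ to $T_1$, and therefore contains no edge of $B$. Since $R_1\cup R_2$ has exactly $2k\nu$ edges, any $2k$ pairwise disjoint perfect matchings of $H$ use all of them. The edges left over are exactly those of $B$. Lemma \ref{lem-rows} now gives
\[
[s_{(\nu^{2k},\,a^4)}]Y_H=C\,[s_{(a^4)}]Y_B<0 . \qedhere
\]
\end{proof}

As a consequence, Problem \ref{prob} keeps its negative answer within a much smaller class of graphs.

\begin{corollary}\label{cor-finite}
\begin{enumerate}
\item[(i)] Infinitely many minimal obstructions are line graphs of simple bipartite graphs of maximum degree at most $4$.
\item[(ii)] Let $k\geq2$, and let $\mathcal{F}$ be a finite family of graphs, none of which is the line graph of a forest. Then some $k$-connected line graph of a simple bipartite graph has no induced subgraph in $\mathcal{F}$ and is not Schur positive. In particular, this holds for every finite family of graphs that are not Schur positive.
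\end{enumerate}
\end{corollary}

\begin{proof}
If a simple graph has girth at least $g$, then any set of fewer than $g$ of its edges forms a forest.

(i) For $B$ as in Proposition \ref{prop-B}, the graph $L(B)$ contains a minimal obstruction. This obstruction has at least $g$ vertices by Proposition \ref{prop-forest}, and $g$ is arbitrary.

(ii) Choose $g\geq3$ larger than the order of every member of $\mathcal{F}$, and take $H$ from Theorem \ref{thm-girth}. Every induced subgraph of $L(H)$ with fewer than $g$ vertices is the line graph of a forest, so $L(H)$ has no induced subgraph in $\mathcal{F}$. A vertex cut of $L(H)$ is a set of edges whose deletion disconnects $H$. As $H$ is $k$-connected, it is $k$-edge-connected, and so $L(H)$ is $k$-connected. The last assertion follows from Proposition \ref{prop-forest}.
\end{proof}

\section{Open problems}\label{sec-5}

We have shown that the list of minimal obstructions is infinite, but we have not determined it. Even the graphs $O_\ell$ in Theorem \ref{thm-minimal} are only located inside $L(H_\ell)$. By the census in \cite{Pra}, no claw-free graph with fewer than twelve vertices is a counterexample, so $L(H_4)$ and $L(H_5)$ are themselves minimal.

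\begin{problem}
Is $L(H_\ell)$ a minimal obstruction for every $\ell\geq4$?
\end{problem}

By Theorem \ref{thm-minimal}, Conjecture \ref{conj-SG} fails as soon as holes of one length are allowed, whichever length this is. The only restriction on the lengths of holes that could restore it is to forbid them all.

\begin{problem}
Is every claw-free chordal graph Schur positive?
\end{problem}

Finally, all our negative coefficients are indexed by partitions with at least four rows, whereas those with at most two rows are nonnegative for every claw-free graph \cite{LLYZ,BCC}.

\begin{problem}
Can a claw-free graph have a negative Schur coefficient indexed by a partition with three rows? Can the maximum degree in Proposition \ref{prop-B} be lowered to $3$?
\end{problem}

\end{document}
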